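\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\IGr}{\mathbf{IGr}}
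\newcommand{\OGr}{\mathbf{OGr}}
\newcommand{\IKal}{\mathbf{IKal}}
\newcommand{\OKal}{\mathbf{OKal}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\maj}{maj}

\begin{document}
\title{Equations and Exact Sequences for Isotropic Kalman Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gondi, Kumar and Pal found set theoretic equations for isotropic Kalman varieties and conjectured that the coordinate ring of the Lagrangian one is resolved by the normalizations of all of them.
We show that their equations generate the prime ideal for all values of the parameters, and we find the minimal generators.
We prove the conjectured exact sequence and extend it to every isotropic Kalman variety.
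This determines the projective dimension and the regularity.
For orthogonal Kalman varieties we also find the ideals, which involve additional equations.
The sequence conjectured in type B is exact.
The one proposed in type D is not, and we prove a corrected version.
\end{abstract}
\maketitle

\section{Introduction}

Kalman varieties parametrize linear operators that have an invariant subspace in special position with respect to a fixed subspace.
They are rarely normal, so the geometric method for syzygies describes their normalizations rather than the varieties themselves.
The purpose of this paper is to pass from the normalization to the variety for the symplectic and orthogonal Kalman varieties of Gondi, Kumar and Pal \cite{GKP}.

Fix $n,r\ge1$ and a complex symplectic space $V=L\oplus W\oplus W^*$, where $W$ and $W^*$ are isotropic of dimension $r$ and $L=(W\oplus W^*)^\perp$ has dimension $2n$.
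For $0\le m\le n$, the isotropic Kalman variety $\IKal(m)$ consists of the $\varphi\in\fsp(V)$ that preserve some isotropic subspace of dimension $m+r$ containing $W$.
Write
\[
\varphi=\begin{bmatrix}A_0&A_1&B_0\\A_2&A_3&B_1\\C_0&C_1&D_0\end{bmatrix},
\]
and let $\Theta$ be the matrix obtained by stacking $C_0,C_0A_0,\dots,C_0A_0^{2n-1}$.
By \cite[Theorem~1.1]{GKP}, $\IKal(m)$ is the zero set of
\begin{equation}\label{eq:equations}
\text{the entries of $C_1$ and of $C_0A_0^kA_1$ $(0\le k<2n)$, and the minors of $\Theta$ of size $m+1$.}
\end{equation}
These polynomials were known to generate the prime ideal when $\dim L=2$ \cite[\S5.2]{GKP}.
We remove this restriction.

\begin{theorem}[Theorems~\ref{t:ideal} and~\ref{t:minimal}]
For all $n$, $r$ and $m$, the polynomials \eqref{eq:equations} generate the prime ideal of $\IKal(m)$.
For $m=n$ the ideal is minimally generated by $\binom{r+1}{2}$ entries of $C_1$ and $nr^2$ entries of the matrices $C_0A_0^kA_1$.
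\end{theorem}

Theorem~\ref{t:minimal} lists the minimal generators for the other values of $m$ as well.

Let $\sO_m$ be the coordinate ring of $\IKal(m)$ and $\widetilde\sO_m$ its normalization.
For a graded module $M$ and a polynomial $h=\sum a_iq^i$ with nonnegative integer coefficients, write $h\cdot M=\bigoplus_i M(-i)^{\oplus a_i}$.
Put
\begin{equation}\label{eq:h}
p_{i,j}=\prod_{s=1}^{i}\frac{1-q^{2(j-s+1)}}{1-q^s},
\qquad
h_{m,k}=\sum_{i=0}^{m-k}(-1)^{m-k-i}q^{\binom i2}p_{i,n-k}.
\end{equation}
Here $p_{i,j}$ is the Poincar\'e polynomial of the isotropic Grassmannian $\IGr(i,2j)$.

\begin{theorem}[Theorem~\ref{t:les}]\label{t:intro-les}
The polynomials $h_{m,k}$ have nonnegative coefficients, and for every $0\le m\le n$ there is an exact sequence of graded modules
\[
0\to\sO_m\to\widetilde\sO_m\to h_{m,m-1}\cdot\widetilde\sO_{m-1}\to\dots\to h_{m,0}\cdot\widetilde\sO_0\to0 .
\]
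For $m=n$ we have $h_{n,k}=q^{(n-k)^2}$, and the sequence is
\[
0\to\sO_n\to\widetilde\sO_n\to\widetilde\sO_{n-1}(-1)\to\widetilde\sO_{n-2}(-4)\to\dots\to\widetilde\sO_0(-n^2)\to0 .
\]
\end{theorem}

The second sequence is \cite[Conjecture~1.3]{GKP}, which was proved there for $n=1$.

\begin{corollary}[Corollary~\ref{c:pd}]
Over $\bC[\fsp(V)]$, the ring $\sO_m$ has projective dimension $2nr-m+\binom{r+1}2$ and regularity $m(2n-m+1)$.
It is Cohen--Macaulay if and only if $r=1$ or $m=0$.
\end{corollary}

The same proofs apply to orthogonal spaces.
There we obtain the ideals (Theorem~\ref{t:o-ideal}) and the exact sequence conjectured for type B in \cite[\S7.1]{GKP}.
The sequence proposed for type D in \cite[\S7.2]{GKP} needs to be corrected (Theorem~\ref{t:o-les} and Corollary~\ref{c:false}).
We do not determine all the higher Betti numbers; see Remark~\ref{r:open}.

\medskip

Our approach is to treat all the rings as modules over $\bC[\fsp(L)]$.
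Over a regular diagonal matrix $A_0$, the variety is a union of coordinate subspaces indexed by the faces of a cube of codimension $m$.
Its ideal is then a monomial ideal, and the conjectured sequence reduces to the cochain complexes of the cube and its faces.
The difficulty is to extend these facts over the remaining $A_0$.
We do so by showing that the quotient of a free equivariant module by the submodule generated by its small isotypic components is torsion-free.

\medskip

In type A, Kalman varieties were introduced by Ottaviani and Sturmfels \cite{OS}.
Sam \cite{Sam} conjectured an exact sequence of normalizations, and Huang \cite{Hua} proved it and deduced the minimal equations in the case of eigenvectors.
Huang constructs maps between Koszul complexes of semisimple homogeneous bundles.
The failure of semisimplicity in type C is the obstacle identified in \cite[\S6]{GKP}, and our argument does not compare Koszul complexes.
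Its representation theoretic input comes from work on the nilpotent cone.
The weight estimates and vanishing theorems go back to Hesselink \cite{Hes} and Broer \cite{Br1,Br2}.
The filtration in \S\ref{s:cov} is a version over the whole Lie algebra of the highest weight structure found by Bezrukavnikov \cite{Bez}, and it is constructed by the usual argument for standard filtrations; compare \cite{Ach,Kho}.
We prove these facts in the form that we need.

\subsection*{Outline}
\begin{enumerate}
\item[\S\ref{s:prelim}] We reduce to pairs of matrices and recall two standard tools.
\item[\S\ref{s:cov}] We prove a membership criterion for submodules of free equivariant modules over a reductive Lie algebra (Theorem~\ref{t:criterion}).
\item[\S\ref{s:eq}] We find generators for the normalization and for the prime ideal.
\item[\S\ref{s:les}] We construct the exact sequences and derive the homological invariants.
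\item[\S\ref{s:ortho}] We treat types B and D.
\end{enumerate}

\section{Preliminaries}\label{s:prelim}

We work over $\bC$.

\subsection{Reduction to pairs of matrices}\label{ss:reduction}
Put $G=\Sp(L)$, $\fg=\fsp(L)$ and $(A,B)=(A_0,A_1)$.
For $u\in L$ and $w\in W$ we have $\langle C_0u,w\rangle=-\langle u,Bw\rangle$.
An isotropic subspace containing $W$ has the form $U\oplus W$ with $U\subseteq L$ isotropic.
It is $\varphi$-invariant exactly when $C_1=0$, $AU\subseteq U$ and $BW\subseteq U$, since $C_0U=0$ then follows.
Inside the linear space $C_1=0$, the variety $\IKal(m)$ is therefore the product of an affine space with
\[
X_m=\{(A,B)\in\fg\times\Hom(W,L)\mid \exists\,U\in\IGr(m,L),\ AU\subseteq U,\ BW\subseteq U\}.
\]
Choosing an isotropic eigenvector in $U^\perp/U$ shows that $X_0\subseteq X_1\subseteq\dots\subseteq X_n$.

Let $R=\bC[\fg]$ and $S=R\otimes\Sym(L^*\otimes W)$.
Let $O_m$ be the coordinate ring of $X_m$ and $\tO_m$ its normalization.
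Shifts refer to the total degree.
A superscript $(d)$ denotes the part of degree $d$ in $B$, which is a finitely generated $R$-module.

A \textbf{Krylov vector} is an element $A^kBw$ of $S\otimes L$, where $k\ge0$ and $w\in W$.
Let $I\subseteq S$ be the ideal generated by the pairings $\langle v,v'\rangle$ of Krylov vectors.
Let $J_k$ be the ideal generated by the coordinates of all wedge products $v_1\wedge\dots\wedge v_k$ of Krylov vectors, so that $S=J_0\supseteq J_1\supseteq\cdots$.
Both $I$ and $J_{m+1}$ vanish on $X_m$.
By Cayley--Hamilton, $I$ is generated by the entries of $C_0A_0^kA_1$ for $k<2n$, and $J_k$ by the minors of $\Theta$ of size $k$.

\subsection{Borel--Weil--Bott and the geometric method}\label{ss:bott}
Here and in \S\ref{s:cov}, $G$ is any connected reductive group and $R=\bC[\fg]$.
Fix a maximal torus $T$ with Lie algebra $\ft$, Weyl group $\Gamma$, and positive roots with half sum $\rho$.
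Write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive roots.
A dominant $\mu$ is a weight of the irreducible representation $V_\lambda$ exactly when $\mu\le\lambda$.
Define $\lambda^*$ by $V_{\lambda^*}=V_\lambda^*$.
A set of dominant weights is \textbf{saturated} if it contains every dominant weight below one of its members.

The \textbf{types} of a representation are the $\mu$ such that $V_\mu$ occurs in it.
The \textbf{syzygy types} of a finitely generated graded equivariant $R$-module $M$ are the types of $\bigoplus_{i\ge0}\Tor_i^R(M,\bC)$.

A dominant cocharacter $\gamma$ determines the parabolic subgroup $P$ whose roots satisfy $\langle\alpha,\gamma\rangle\le0$, and its Levi subgroup $H\supseteq T$.
We use the same letter for a $P$-module and the associated bundle on $G/P$.
Consider the irreducible $H$-module of highest weight $\nu$.
By Borel--Weil--Bott it has no cohomology unless $w(\nu+\rho)=\mu+\rho$ for some $w\in\Gamma$ and dominant $\mu$.
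In that case its only cohomology is $V_\mu$, in degree $\ell(w)$.

Let $\fs\subseteq\fg$ be a $P$-submodule, and put $Z=G\times^P\fs$ and $\xi=(\fg/\fs)^*$.
For an $H$-module $F$, the geometric method \cite[Theorems~5.1.2 and~5.4.1]{Wey} gives a minimal equivariant complex $\bF_\bullet$ of free $R$-modules with
\begin{gather*}
\bF_i=\bigoplus_j \mathrm H^j(G/P,\ext^{i+j}\xi\otimes F)\otimes R(-i-j),\\
\mathrm H_{-i}(\bF_\bullet)=\mathrm H^i(Z,F)=\mathrm H^i(G/P,\Sym(\fs^*)\otimes F).
\end{gather*}

\section{Modules of covariants}\label{s:cov}

All $R$-modules in this section are finitely generated, graded and equivariant.

\subsection{Weight estimates}

\begin{lemma}\label{l:weights}
Suppose that $\fs=\fp$, or that $P$ is a Borel subgroup and $\fs=[\fp,\fp]$.
Let $F$ be an $H$-module on which $\gamma$ has the single weight $d$ and whose highest weights are dominant for $G$.
Then $\mathrm H^i(Z,F)=0$ for $i>0$, and $\bF_\bullet$ is the minimal free resolution of $M=\mathrm H^0(Z,F)$.
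Every type $\mu$ of $M$ satisfies $\langle\mu,\gamma\rangle\ge d$.
Every syzygy type of $M$ is at most some highest weight of $F$.
\end{lemma}

\begin{proof}
We may assume that $F$ is irreducible, of highest weight $\lambda$.
Let $\nu$ be the highest weight of a composition factor of $\Sym(\fs^*)\otimes F$.
Then $\langle\nu,\gamma\rangle\ge d$.
If $\mu+\rho=w(\nu+\rho)$ with $\mu$ dominant, then $\mu\ge\nu$, so $\langle\mu,\gamma\rangle\ge d$.
Since $\mu+\rho$ is strictly dominant, equality forces $w\gamma=\gamma$.
In that case $w$ lies in the Weyl group of $H$, and $w=1$ because $\nu$ is dominant for $H$.
So the types of $\mathrm H^i(Z,F)$ satisfy $\langle\mu,\gamma\rangle\ge d$, with strict inequality when $i>0$.

The cohomology of $\ext^p\xi\otimes F$ can be computed on the full flag variety, with $F$ replaced by the line bundle of weight $\lambda$.
The resulting bundle is filtered by line bundles of weights $\lambda-\beta$, where $\beta$ is a sum of distinct positive roots.
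Now $\rho-\beta$ is a weight of the $\fg$-module $V_\rho$.
Hence each type $\mu$ of the generators of $\bF_\bullet$ satisfies, for some $w$ and $\beta$,
\begin{equation}\label{eq:upper}
\mu+\rho=w\lambda+w(\rho-\beta)\le\lambda+\rho .
\end{equation}
In particular $\langle\mu,\gamma\rangle\le d$.
Suppose that $\bF_{-i}\ne0$ for some $i>0$, and take $i$ maximal.
By minimality the generators of $\bF_{-i}$ survive in $\mathrm H^i(Z,F)$, which contradicts the first paragraph.
\end{proof}

Let $\lambda$ be dominant and let $F$ be the character $\lambda$.
Denote by $M_\lambda$ the module obtained when $\gamma$ has the same stabilizer in $\Gamma$ as $\lambda$ and $\fs=\fp$.
Denote by $\overline M_\lambda$ the module obtained when $P$ is a Borel subgroup and $\fs=[\fp,\fp]$.

\begin{lemma}\label{l:standard}
\leavevmode
\begin{enumerate}
\item $M_\lambda$ is torsion-free, and it is locally free over the regular semisimple locus. The $T$-weights of its fiber at a regular $t\in\ft$ form the orbit $\Gamma\lambda$. All types of $M_\lambda$ are $\ge\lambda$.
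\item $\Tor_0^R(M_\lambda,\bC)=V_\lambda$, and all types of $\Tor_i^R(M_\lambda,\bC)$ for $i>0$ are $<\lambda$.
\item $\overline M_\lambda$ equals $V_\lambda$ in degree zero, and its types in positive degree are $>\lambda$. Its syzygy types are $\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The variety $G\times^P\fp$ is integral and is finite \'etale over the regular semisimple locus of $\fg$.
Its fiber over $t$ is the set of $T$-fixed points of $G/P$.
This gives all but the last assertion.
A copy of $V_\mu$ in $M_\lambda$ has nonzero image in the fiber at some regular $t$, so $\lambda$ is a weight of $V_\mu$.

(2) Equality in \eqref{eq:upper} requires $w\lambda=\lambda$ and $\beta=\rho-w^{-1}\rho$.
Then $w\gamma=\gamma$, so $\langle\beta,\gamma\rangle=0$.
All weights of $\xi$ are negative on $\gamma$, so this happens only for $\ext^0\xi$.
Thus $V_\lambda$ occurs once among the generators of $\bF_\bullet$, in $\bF_0$.
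By (1), $\bF_0$ has no other generators.

(3) In positive degree the weights $\nu$ in the proof of Lemma~\ref{l:weights} are $>\lambda$, and $\mu\ge\nu$.
The last assertion is part of that lemma.
\end{proof}

\subsection{Filtrations}
Put $\tau_i^\mu(M)=\Tor_i^R(M,\overline M_{\mu^*})^G$.
Call $M$ \textbf{good} if $\tau_i^\mu(M)=0$ for all $i>0$ and all dominant $\mu$.
Free modules are good, and so is $M_\lambda$.
Indeed, suppose that $\tau_i^\mu(M_\lambda)\neq0$ with $i>0$.
By Lemma~\ref{l:standard}, resolving the first argument gives $\mu<\lambda$, while resolving the second gives $\lambda\le\mu$.

\begin{proposition}\label{p:filtration}
Let $\lambda_1,\dots,\lambda_s$ be distinct dominant weights such that every initial segment of the list is saturated.
Let $M$ be a good module whose syzygy types lie in the list.
Then there is a filtration $0=M^0\subseteq\dots\subseteq M^s=M$ in which $M^i/M^{i-1}$ is a direct sum of shifts of $M_{\lambda_i}$.
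\end{proposition}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial.
Let $\lambda=\lambda_s$, which is maximal in the list, and let $R\otimes E_\bullet$ be the minimal free resolution of $M$.
By Lemma~\ref{l:standard}(3),
\[
(E_i\otimes\overline M_{\lambda^*})^G=(E_i\otimes V_\lambda^*)^G,
\]
where $V_\lambda^*$ is the degree zero part of $\overline M_{\lambda^*}$.
By minimality the differentials between these spaces vanish, so they are the groups $\tau_i^\lambda(M)$.
Hence $V_\lambda$ does not occur in $E_i$ for $i>0$.

Let $V_\lambda\otimes Y$ be the isotypic component of type $\lambda$ in $E_0$.
No type of $E_1$ is $\ge\lambda$, so the surjection $R\otimes E_0\to R\otimes V_\lambda\otimes Y\to M_\lambda\otimes Y$ kills the image of $E_1$.
We obtain an exact sequence
\[
0\to M'\to M\to M_\lambda\otimes Y\to0 .
\]
The long exact sequence for $\tau^\mu$ shows that $M'$ is good.
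The one for $\Tor^R(-,\bC)$, together with Lemma~\ref{l:standard}(2), shows that the syzygy types of $M'$ lie among $\lambda_1,\dots,\lambda_{s-1}$.
Now apply the induction hypothesis to $M'$.
\end{proof}

We view the elements of $R\otimes E$ as polynomial maps $\fg\to E$.

\begin{theorem}\label{t:criterion}
Let $E$ be a finite-dimensional representation of $G$, and let $\Pi$ be a saturated set of dominant weights of $E$.
Let $N\subseteq R\otimes E$ be a $G$-stable submodule such that
\[
f(t)\in\bigoplus_{\nu\in\Gamma\Pi}E_\nu\qquad\text{for all $f\in N$ and $t\in\ft$,}
\]
where $E_\nu$ is the weight space.
Then $N$ lies in the submodule generated by the isotypic components of $R\otimes E$ with types in $\Pi$.
\end{theorem}

\begin{proof}
List the dominant weights of $E$ in an order refining $\le$, with the members of $\Pi$ first.
Proposition~\ref{p:filtration} gives a submodule $M'\subseteq R\otimes E$, generated by representations with types in $\Pi$, such that $M''=(R\otimes E)/M'$ is filtered by shifts of modules $M_\lambda$ with $\lambda\notin\Pi$.
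By Lemma~\ref{l:standard}(1), $M''$ is torsion-free and is locally free over the regular semisimple locus.
Its fiber at a regular $t\in\ft$ has no weight in $\Gamma\Pi$, so $N$ maps to zero in that fiber.
By equivariance the same holds at every regular semisimple element.
Therefore $N$ maps to zero in $M''$.
\end{proof}

\section{Defining equations}\label{s:eq}

We return to $G=\Sp(L)$.
Choose a symplectic basis $e_{\pm1},\dots,e_{\pm n}$ with $te_{\pm i}=\pm x_i(t)e_{\pm i}$ for $t\in\ft$.
Identify the weights with $\mathbf Z^n$ so that the coordinate function $e_i^*$ has weight the $i$-th unit vector, and put $|\mu|=\sum|\mu_i|$.

Call $\sigma\subseteq\{\pm1,\dots,\pm n\}$ an \textbf{isotropic set} if $\sigma\cap-\sigma=\varnothing$, and let $U_\sigma$ be the span of the $e_i$ with $i\in\sigma$.
The stabilizer of $[m]=\{1,\dots,m\}$ in $\Gamma$ is $\Gamma_m=\fS_m\times\Gamma'_m$, where $\Gamma'_m$ is the Weyl group acting on $x_{m+1},\dots,x_n$.
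Put $\Lambda_m=\bC[\ft]^{\Gamma_m}$.

\subsection{The normalization}\label{ss:norm}
For $\gamma=(1^m,0^{n-m})$, the group $P$ is the stabilizer of $U_{[m]}$.
Let
\[
Z_m=\{(U,A,B)\mid AU\subseteq U,\ BW\subseteq U\}=G\times^P\bigl(\fp\times\Hom(W,U_{[m]})\bigr).
\]
The points $g\cdot(U_{[m]},t,B)$ with $g\in G$ and $t\in\ft$ are dense in $Z_m$; we call them \textbf{diagonal}.
At a general diagonal point the Krylov vectors span $U$.
So the projection $Z_m\to X_m$ is birational, as in \cite[\S4.3]{GKP}, and $\tO_m=\mathrm H^0(Z_m,\sO)$.
Thus $\tO_m^{(d)}$ is the module of Lemma~\ref{l:weights} for $\fs=\fp$ and $F=\Sym^d(U_{[m]}^*\otimes W)$.
The highest weights of $F$ are partitions of $d$ with at most $m$ parts.

The \textbf{support} of a monomial in the entries of $B$ is the set of row indices that occur in it.
The fiber of $Z_m$ over a regular $t\in\ft$ is the disjoint union of the spaces $\Hom(W,U_\sigma)$ with $|\sigma|=m$.
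This gives the following bases for the fibers at $t$, and hence the ranks over $R$:
\begin{equation}\label{eq:fibers}
\begin{aligned}
\tO_m^{(d)}&:\ \text{pairs $(\sigma,f)$ with $|\sigma|=m$ and $f$ a monomial of degree $d$ supported in $\sigma$;}\\
O_m^{(d)}&:\ \text{monomials of degree $d$ whose support is isotropic of size at most $m$.}
\end{aligned}
\end{equation}

By Chevalley restriction, $\Lambda_m=\bC[\fh]^H$.
The projection $\fp\to\fh$ makes this a subring of $\tO_m$, and $h\in\Lambda_m$ takes the value $h(t)$ at $g\cdot(U_{[m]},t,B)$.

\begin{lemma}\label{l:hat}
For each $h\in\Lambda_m$ there is an equivariant polynomial map $\hat h\colon\fg\to\End(\ext^mL)$ such that $\hat h(t)$ multiplies $e_1\wedge\dots\wedge e_m$ by $h(t)$ for all $t\in\ft$.
\end{lemma}

\begin{proof}
The $h$ with this property form a subalgebra containing $\Lambda_0=R^G$.
It also contains $x_1^j+\dots+x_m^j$, for which we let $A^j$ act on $\ext^mL$ as a derivation.
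These elements generate $\Lambda_m$.
\end{proof}

\begin{proposition}\label{p:norm}
Let $\fc_m=J_mO_m$.
\begin{enumerate}
\item $\tO_m=\Lambda_mO_m$.
\item $\fc_m$ is an ideal of $\tO_m$.
\item If $\mu$ is a partition of $d$ with exactly $m$ parts, then every copy of $V_\mu$ in $\tO_m^{(d)}$ lies in $\fc_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu$ be a type of the minimal generators of the $R$-module $\tO_m^{(d)}$.
Lemma~\ref{l:weights} gives $|\mu|\le d\le\mu_1+\dots+\mu_m$.
So $\mu$ is a partition of $d$ with at most $m$ parts.

Now let $\mu$ be any partition of $d$ with $l\le m$ parts.
A copy of $V_\mu$ in $\tO_m^{(d)}$ is spanned by the coordinates of an equivariant map
\[
\phi\colon Z_m\to V_\mu^*\subseteq\ext^lL\otimes L^{\otimes(d-l)}\subseteq L^{\otimes d}
\]
of degree $d$ in $B$.
Restrict $\phi$ to the fiber $\fp\times\Hom(W,U)$, where $U=U_{[m]}$.
The cocharacter $-\gamma$ has weight $1$ on $U$, weight $0$ on $\fh$, and positive weights on the nilradical of $\fp$.
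Its largest weight on $L^{\otimes d}$ is $d$, with weight space $U^{\otimes d}$.
So the restriction factors through an $H$-equivariant map $\fh\times\Hom(W,U)\to U^{\otimes d}$.

The factor $\Sp(U^\perp/U)$ of $H$ acts only on its own Lie algebra.
By the first fundamental theorem for $\GL(U)$ \cite{Pro}, the equivariant maps $\End(U)\times\Hom(W,U)\to U^{\otimes d}$ are generated over the traces of powers of $A$ by tensor products of Krylov vectors.
Therefore
\begin{equation}\label{eq:phi}
\phi=\sum_a h_a\,v_{a1}\otimes\dots\otimes v_{ad},
\end{equation}
with $h_a\in\Lambda_m$ and Krylov vectors $v_{ai}$.
This holds on the fiber, and hence on $Z_m$ by equivariance.
Part (1) follows.

If $\omega=v_1\wedge\dots\wedge v_m$ and $h\in\Lambda_m$, then $h\omega=\hat h(A)\omega$ at diagonal points, and hence on $Z_m$.
So $\fc_m$ is stable under $\Lambda_m$, which gives (2).
If $l=m$, antisymmetrizing \eqref{eq:phi} in the first $m$ factors shows that the coordinates of $\phi$ lie in $J_m\tO_m=\fc_m$.
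\end{proof}

\subsection{The prime ideal}

\begin{theorem}\label{t:ideal}
The ideal of $X_m$ in $S$ is $I+J_{m+1}$.
The ideal of $X_n$ is $I$.
\end{theorem}

\begin{proof}
Fix $d$, let $E=\Sym^d(L^*\otimes W)$, and let $N\subseteq S^{(d)}=R\otimes E$ consist of the polynomials that vanish on $X_m$.
Let $\Pi$ be the set of dominant weights $\mu$ of $E$ with $\mu_1+\dots+\mu_m<d$.
It is saturated.
A monomial of degree $d$ whose weight is not in $\Gamma\Pi$ is supported in an isotropic set $\sigma$ of size $m$.
For $f\in N$ and $t\in\ft$, the polynomial $f(t)$ vanishes on $\Hom(W,U_\sigma)$, so it does not involve that monomial.
By Theorem~\ref{t:criterion}, it suffices to show that each copy of $V_\mu$ in $S^{(d)}$ with $\mu\in\Pi$ lies in the asserted ideal.

Suppose first that $e=|\mu|<d$.
The copy is spanned by the coordinates of an equivariant map to $V_\mu^*\subseteq L^{\otimes e}$.
Pairing this map with $u_1\otimes\dots\otimes u_e$ gives an invariant of $(A,B,u_1,\dots,u_e)$ that is linear in each $u_i\in L$ and has degree $d$ in $B$.
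By the first fundamental theorem for $\Sp(L)$ \cite{Pro,Weyl}, the invariant is a linear combination of products of traces $\operatorname{tr}A^k$ and pairings $\langle y,A^ky'\rangle$, where each of $y,y'$ is a column of $B$ or one of the $u_i$.
Since $e<d$, every product contains a pairing of two columns of $B$.
Thus the copy lies in $I$.

When $m=n$, every $\mu\in\Pi$ is of this kind.
So the ideal of $X_n$ is $I$, and in particular $J_{n+1}\subseteq I$.
We continue by descending induction on $m$.
The remaining $\mu\in\Pi$ are partitions of $d$ with $k>m$ parts.
By Proposition~\ref{p:norm}(3), the image of the copy in $O_k$ lies in $J_kO_k$.
The ideal of $X_k$ is $I+J_{k+1}$ by induction, so the copy lies in $I+J_k\subseteq I+J_{m+1}$.
\end{proof}

\begin{remark}\label{r:conductor}
For $m\ge1$, the theorem identifies $\fc_m$ with the ideal of $X_{m-1}$ in $O_m$.
Since $X_{m-1}$ is the nonnormal locus \cite[Theorem~1.2]{GKP}, Proposition~\ref{p:norm}(2) shows that $\fc_m$ is the conductor.
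For all $m$, it follows from \eqref{eq:fibers} that the fiber of $\fc_m^{(d)}$ at a regular $t$ has as a basis the monomials of degree $d$ with isotropic support of size exactly $m$.
\end{remark}

\subsection{Minimal equations}
Define graded representations of $\GL(W)$ by
\[
\mathsf P=\bigoplus_{i=0}^{n-1}\bigl(\ext^2W(-2i-2)\oplus\Sym^2W(-2i-3)\bigr),
\qquad
\mathsf E_k=\bigoplus_{\lambda\vdash k}\bigoplus_{\mathsf T}\mathbf S_{\lambda^\top}W(-k-\maj\mathsf T).
\]
Here $\mathbf S$ denotes a Schur functor, $\mathsf T$ runs over the standard tableaux of shape $\lambda$, and $\maj$ is the major index.
These spaces have dimensions $nr^2$ and $r^k$.

\begin{theorem}\label{t:minimal}
As a graded representation of $\Sp(L)\times\GL(W)$,
\[
\Tor_1^S(O_m,\bC)=
\begin{cases}
\mathsf P&\text{if $m=n$,}\\
\mathsf P\oplus\bigl(V_{(1^{m+1})}\otimes\mathsf E_{m+1}\bigr)&\text{if $2\le m<n$,}\\
\ext^{m+1}L\otimes\mathsf E_{m+1}&\text{if $m\le1$ and $m<n$.}
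\end{cases}
\]
\end{theorem}

\begin{proof}
The form $\langle Bw,A^kBw'\rangle$ is skew for even $k$ and symmetric for odd $k$.
So $\mathsf P$ generates $I$.
By \eqref{eq:fibers}, the rank of $I^{(2)}$ over $R$ is the number of quadratic monomials with support $\{i,-i\}$ for some $i$.
This is $nr^2$, so these generators are minimal.

Put $k=m+1\le n$.
The substitution $z^jw\mapsto A^jBw$ defines a map $\ext^k(W[z])\to S\otimes\ext^kL$.
View its source as the alternating part of $W^{\otimes k}[z_1,\dots,z_k]$.
Multiplication by $z_1^j+\dots+z_k^j$ corresponds to the action of $A^j$ as a derivation.
To generate $J_k$ it therefore suffices to use lifts of the alternating part of $W^{\otimes k}\otimes\mathsf C$, where $\mathsf C$ is the coinvariant algebra of $\fS_k$.
The irreducible representation $\lambda$ of $\fS_k$ occurs in $\mathsf C$ in the degrees $\maj\mathsf T$ \cite[Proposition~4.11]{Sta}.
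By Schur--Weyl duality, $J_k$ is thus generated by an image of $\ext^kL\otimes\mathsf E_k$.

If $m\le1$, then $I\subseteq J_k$.
The case $m=0$ is clear.
For $m=1$ the generators are the coordinates of $Bw\wedge Bw'$ and $Bw\wedge ABw$.
They span $\ext^2L\otimes\ext^2W$ and $\ext^2L\otimes\Sym^2W$, since $Av$ is arbitrary when $v\ne0$.
Both have degree two in $B$, and multiplication by $R$ commutes with $\GL(W)$, so they are minimal.

If $m\ge2$, the generators of $I$ remain minimal because $k>2$.
The other minimal generators are those of the $R$-module $(J_kO_n)^{(k)}=\fc_k^{(k)}$.
On $X_k$, a wedge product of $k$ Krylov vectors takes values in $V_{(1^k)}\subseteq\ext^kL$.
So this module is generated by an image of $V_{(1^k)}\otimes\mathsf E_k$.
The weight $(1^k)$ has multiplicity one in $V_{(1^k)}$, and by Remark~\ref{r:conductor} it has multiplicity $r^k$ in the fiber of $\fc_k^{(k)}$.
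Hence all $r^k$ copies are needed.
\end{proof}

For $r=1$, it follows that $X_n$, which has codimension $n$, is a complete intersection of degrees $3,5,\dots,2n+1$.
This confirms the resolution predicted for $n=2$ in \cite[\S6]{GKP}.

\section{Exact sequences of structure sheaves}\label{s:les}

\subsection{The filtration by minors}
For an $S$-module $M$, put $\gr_jM=J_jM/J_{j+1}M$.
By Theorem~\ref{t:ideal}, $\gr_jO_k=\fc_j$ for $j\le k$, while $J_{k+1}$ annihilates $\tO_k$.
For $j\le k$, let
\[
\Lambda_{j,k}=\bC[\ft]^{\Gamma_j\cap\Gamma_k},\qquad \Gamma_j\cap\Gamma_k=\fS_j\times\fS_{k-j}\times\Gamma_k'.
\]
This ring is free over $\Lambda_j$, and its rank is the number of isotropic sets of size $k$ containing $[j]$.
It is generated by $\Lambda_j$ and $\Lambda_k$, as one sees from power sums.

\begin{lemma}\label{l:gr}
For $j\le k$ there is an isomorphism $\fc_j\otimes_{\Lambda_j}\Lambda_{j,k}\cong\gr_j\tO_k$ that sends $s\otimes h$ to the class of $sh$, for $s\in J_j$ and $h\in\Lambda_k$.
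\end{lemma}

\begin{proof}
Since $\fc_j=\gr_jO_k$, multiplication gives a map $\psi\colon\fc_j\otimes_\bC\Lambda_k\to\gr_j\tO_k$.
It is surjective by Proposition~\ref{p:norm}(1).

Consider the surjection $\fc_j\otimes_\bC\Lambda_k\to\fc_j\otimes_{\Lambda_j}\Lambda_{j,k}$.
Its kernel is generated over $S\otimes\Lambda_k$ by the coordinates of the elements $\sum_a f_a\omega\otimes h_a$.
Here $\omega$ is a wedge product of $j$ Krylov vectors, and $f_a\in\Lambda_j$ and $h_a\in\Lambda_k$ satisfy $\sum f_ah_a=0$ in $\bC[\ft]$.
The image of this element under $\psi$ is represented by the function $\sum_a h_a\hat f_a(A)\omega$ on $Z_k$.
At $(U_{[k]},t,B)$, the value of $\omega$ is a combination of the vectors $e_{w(1)}\wedge\dots\wedge e_{w(j)}$ with $w\in\fS_k$.
The operator $\sum h_a(t)\hat f_a(t)$ multiplies such a vector by
\[
\sum_a h_a(t)f_a(w^{-1}t)=\sum_a(h_af_a)(w^{-1}t)=0 .
\]
So the function vanishes at all diagonal points.
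Hence $\psi$ induces a surjection $\fc_j\otimes_{\Lambda_j}\Lambda_{j,k}\to\gr_j\tO_k$.

In degree $d$ in $B$, the rank of the source over $R$ is the number of pairs $(\sigma,f)$ in \eqref{eq:fibers} with $|\sigma|=k$ for which $f$ has support of size $j$.
Summing over $j$ gives the rank of $\tO_k^{(d)}$.
So each of our surjections has a kernel of rank zero.
The source is a direct sum of copies of $\fc_j$, which is torsion-free over $R$, so the kernel vanishes.
\end{proof}

\subsection{Cochains on the cube}
The group $\Gamma$ acts on the cube $Q=[-1,1]^n$.
Its faces are
\[
Q_\sigma=\{y\in Q\mid y_i=\pm1\text{ whenever }\pm i\in\sigma\}
\]
for isotropic sets $\sigma$.
Write $Q_\sigma^\circ$ for the relative interior.
Fix $m$, and let $K\subseteq Q$ be the set of points with at most $m$ nonzero coordinates.
For $|\sigma|\le m$, use compactly supported cohomology to define
\[
D_\sigma=\mathrm H_c^{m-|\sigma|}(K\cap Q_\sigma^\circ;\bC),\qquad
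D^i=\bigoplus_{|\sigma|=m-i}D_\sigma .
\]
The group $\fS_k$ fixes $Q_{[k]}$ pointwise, so it acts trivially on $D_{[k]}$.

\begin{lemma}\label{l:cube}
\leavevmode
\begin{enumerate}
\item There is a $\Gamma$-equivariant differential $\partial$ on $D^\bullet$ with $\partial D_\sigma\subseteq\bigoplus_{\tau\subset\sigma}D_\tau$.
\item For $j\le m$, the quotient complex $D^\bullet_j=\bigoplus_{\sigma\supseteq[j]}D_\sigma$ gives an exact sequence $0\to\bC\to D^0_j\to D^1_j\to\cdots$, where $\bC$ maps to the constant functions.
\item For $k=m-i$, the $\Lambda_k$-module
\[
Y^i=(\bC[\ft]\otimes D^i)^\Gamma=(\bC[\ft]\otimes D_{[k]})^{\Gamma_k}
\]
is isomorphic to $h_{m,k}\cdot\Lambda_k$. Moreover $h_{n,k}=q^{(n-k)^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $K\cap Q_{[k]}^\circ$ into open cells according to the signs of the coordinates.
The cells of dimension $a\le m-k$ correspond to the isotropic subsets of size $a$ of $\{\pm(k+1),\dots,\pm n\}$.
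So the compactly supported cochains form the augmented cochain complex of the boundary of a cross-polytope, shifted by one and truncated above degree $m-k$.
That boundary is a sphere, so the only cohomology is $D_{[k]}$, in the top degree.

Filter $K$ by the closed sets $K^i=\bigcup_{|\sigma|\ge m-i}K\cap Q_\sigma$.
The cohomology of $(K^i,K^{i-1})$ is $D^i$, concentrated in degree $i$.
The connecting maps therefore make $D^\bullet$ a complex that computes the cohomology of $K$.
Restriction to $K\cap Q_\tau$ is the projection onto $\bigoplus_{\sigma\supseteq\tau}D_\sigma$.
It is a map of complexes for every $\tau$, which gives (1).
The set $K\cap Q_{[j]}$ is star-shaped about the center of $Q_{[j]}$, which gives (2).

For a representation $D$ of $\Gamma_k'$, the module $(\bC[\ft]\otimes D)^{\Gamma_k}$ is free over $\Lambda_k$ by Chevalley's theorem.
Its graded rank is additive in $D$.
The cochains of degree $a$ in the first paragraph are induced from the character $\mathrm{sgn}\boxtimes1$ of $\fS_a\times\Gamma'_{k+a}$.
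The semi-invariants of this character are the invariants multiplied by a Vandermonde determinant, so they contribute the graded rank $q^{\binom a2}p_{a,n-k}$.
The alternating sum is \eqref{eq:h}.
If $m=n$, then $K=Q$ and $D_{[k]}$ is the determinant character of $\Gamma'_k$.
Its semi-invariants are generated by the product of the $(n-k)^2$ positive roots of $\Gamma'_k$.
\end{proof}

\subsection{Construction and exactness}

\begin{theorem}\label{t:les}
For $0\le m\le n$ there is an exact sequence of graded $S$-modules, equivariant for $G\times\GL(W)$,
\[
0\to O_m\to\tO_m\to h_{m,m-1}\cdot\tO_{m-1}\to\dots\to h_{m,0}\cdot\tO_0\to0 .
\]
\end{theorem}

\begin{proof}
For $k=m-i$, put $\sK^i=\tO_k\otimes_{\Lambda_k}Y^i\cong h_{m,k}\cdot\tO_k$.

\emph{The maps.}
By Proposition~\ref{p:norm}(1), the natural map $S\otimes_\bC Y^i\to\sK^i$ is surjective.
View $y\in Y^i$ as a $\Gamma$-equivariant polynomial map $\ft\to D^i$, with components $y(t)_\sigma$.
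We claim that $\sum s_a\otimes y_a$ maps to zero if and only if
\begin{equation}\label{eq:kernel}
\sum_a s_a\bigl(g\cdot(t,B)\bigr)\,y_a(t)_\sigma=0
\end{equation}
for all $g\in G$, $t\in\ft$, $\sigma$ of size $k$, and $B\in\Hom(W,U_\sigma)$.
Indeed, a $\Lambda_k$-basis of $Y^i$ evaluates at a regular $t$ to a basis of $D_{[k]}$.
For $\sigma=[k]$, the condition therefore says that the coefficients of the image in this basis vanish at the diagonal points of $Z_k$.
The conditions for the other $\sigma$ are equivalent to this one under the normalizer of $T$.

By Lemma~\ref{l:cube}(1), $(\partial y)(t)_\tau$ is a fixed linear function of the components $y(t)_\sigma$ with $U_\sigma\supseteq U_\tau$.
So $1\otimes\partial$ preserves condition \eqref{eq:kernel}, and it descends to a differential on $\sK^\bullet$.
The inclusion $O_m\to\tO_m=\sK^0$ sends $s$ to $s\otimes1$, where $1\in D^0$ is the constant function.
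Since $\partial1=0$, we obtain a complex $0\to O_m\to\sK^\bullet$.

\emph{Exactness.}
It suffices to prove exactness after applying $\gr_j$ for each $j\le m$.
For $j\le k$, Lemma~\ref{l:gr} gives
\begin{align*}
\gr_j\sK^i&=\fc_j\otimes_{\Lambda_j}\Lambda_{j,k}\otimes_{\Lambda_k}Y^i\\
&=\fc_j\otimes_{\Lambda_j}(\bC[\ft]\otimes D_{[k]})^{\Gamma_j\cap\Gamma_k}
=\fc_j\otimes_{\Lambda_j}(\bC[\ft]\otimes D^i_j)^{\Gamma_j}.
\end{align*}
The second equality holds because $\fS_k$ acts trivially on $D_{[k]}$.
The third holds because $\Gamma_j$ is transitive on the isotropic sets of size $k$ containing $[j]$.
For $j>k$, the first and last modules are both zero.

For $s\in J_j$ and $y\in Y^i$, this identification takes the class of $s\otimes y$ to $s\otimes\bar y$, where $\bar y$ is the projection of $y$ to $\bC[\ft]\otimes D^i_j$.
It therefore commutes with the differentials.
As $\gr_jO_m=\fc_j$, the $j$-th graded piece of our complex is obtained by applying $\fc_j\otimes_{\Lambda_j}-$ to
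\[
0\to\Lambda_j\to(\bC[\ft]\otimes D^0_j)^{\Gamma_j}\to(\bC[\ft]\otimes D^1_j)^{\Gamma_j}\to\cdots .
\]
This is a bounded complex of free $\Lambda_j$-modules, and it is exact by Lemma~\ref{l:cube}(2).
So it is split exact, and it remains exact after tensoring.
\end{proof}

By \S\ref{ss:reduction}, this proves Theorem~\ref{t:intro-les}.

\begin{remark}
For $m=n$ the maps are sums of residues.
Take a general point $(U',A,B)$ of $Z_{k-1}$, and let $\chi$ be the characteristic polynomial of $A$ on $U'^\perp/U'$.
Up to a nonzero constant, the image of $f\in\tO_k$ has the value
\[
\sum_U\frac{f(U,A,B)}{\chi'(a_U)}
\]
at that point.
Here $U$ runs over the invariant isotropic $k$-spaces containing $U'$, and $a_U$ is the eigenvalue of $A$ on $U/U'$.
The denominator is the ratio $2x_k\prod_{i>k}(x_k^2-x_i^2)$ of the products of positive roots of $\Gamma'_{k-1}$ and $\Gamma'_k$.
\end{remark}

\subsection{Consequences for syzygies}

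\begin{corollary}\label{c:pd}
The $S$-module $O_m$ has projective dimension $2nr-m$ and regularity $m(2n-m+1)$.
It is Cohen--Macaulay if and only if $m(r-1)=0$.
If $r\ge2$, its nonzero modules $\Ext^\bullet_S(O_m,S)$ are
\[
\Ext_S^{2nr-m-(r-1)k}(O_m,S)\cong\Ext_S^{r(2n-k)}(h_{m,k}\cdot\tO_k,S),\qquad 0\le k\le m .
\]
\end{corollary}

\begin{proof}
Since $\dim Z_k=\dim\fg+kr$, the variety $X_k$ has codimension $c_k=r(2n-k)$.
Its normalization has rational singularities, by Lemma~\ref{l:weights} or \cite[\S4.4]{GKP}, and so is Cohen--Macaulay.
Put $\delta_k=\dim\IGr(k,L)=2k(n-k)+\binom{k+1}2$, and let $\mathscr R$ be the tautological bundle.
The normal bundle of $Z_k$ in $\IGr(k,L)\times\operatorname{Spec}S$ is the sum of the tangent bundle of $\IGr(k,L)$ and $\Hom(W,L/\mathscr R)$.
By adjunction and duality,
\[
\Ext^{c_k}_S(\tO_k,S)=\mathrm H^0\bigl(Z_k,(\det\mathscr R^*)^{\otimes r}\bigr)(\delta_k+c_k).
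\]
This module begins in degree $-\delta_k-c_k$.

The spectral sequence for $\Ext_S(\sK^\bullet,S)$ converges to $\Ext_S(O_m,S)$.
It has one term for each $k$, namely $\Ext^{c_k}_S(h_{m,k}\cdot\tO_k,S)$, in total degree
\[
b_k=c_k-(m-k)=2nr-m-(r-1)k .
\]
A differential increases both $k$ and the total degree, so the sequence degenerates.
The degree of $q^{\binom i2}p_{i,j}$ is $j^2-(j-i)^2$, which increases strictly with $i\le j$.
Hence $h_{m,k}$ is nonzero, of degree $(n-k)^2-(n-m)^2$.

This gives the $\Ext$ modules and the projective dimension $b_0$, which equals $c_m$ exactly when $m(r-1)=0$.
By local duality, the regularity is the maximum over $k$ of
\[
\delta_k+c_k+\deg h_{m,k}-b_k=m(2n-m+1)-\binom{k+1}2 .\qedhere
\]
\end{proof}

\begin{remark}\label{r:open}
Theorem~\ref{t:les} and the resolutions of the $\tO_k$ in \cite[\S4.5]{GKP} give a free resolution of $O_m$ by iterated mapping cones.
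It is not minimal in general, and we have not determined the individual groups $\Tor_i^S(O_m,\bC)$ for all $i\ge2$.
Already for $\tO_k$, these involve the cohomology of twisted differential forms on isotropic Grassmannians; see \cite{BS,Fon} for that problem.
We also make no claim about the description, proposed in \cite[\S6]{GKP}, of how the maps act on individual Borel--Weil--Bott summands.
\end{remark}

\section{Orthogonal Kalman varieties}\label{s:ortho}

Now let the form be symmetric and let $G=\SO(L)$.
Either $\dim L=2n+1$ (type B), or $\dim L=2n\ge4$ (type D).
The reduction of \S\ref{ss:reduction} applies to the variety $\OKal(m)$ of \cite[\S7]{GKP}, and we keep the notation $X_m$, $O_m$, $J_k$.
We use a hyperbolic basis $e_{\pm i}$.
In type B there is a further basis vector $e_0$, and isotropic sets do not contain $0$.

In type D, the isotropic sets of size $n$ form two orbits, those of $[n]$ and of $[n-1]\cup\{-n\}$.
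Each object with index $n$ accordingly has two versions, marked $+$ and $-$, which are exchanged by $e_n\leftrightarrow e_{-n}$.
We have $X_n=X_n^+\cup X_n^-$ and $\tO_n=\tO_n^+\oplus\tO_n^-$.
An invariant isotropic $(n-1)$-space lies in one maximal isotropic subspace of each family, and both are invariant.
Hence
\begin{equation}\label{eq:meet}
X_{n-1}\subseteq X_n^+\cap X_n^- .
\end{equation}

\subsection{Defining equations}
Odd powers of $A$ lie in $\mathfrak{so}(L)=\ext^2L$.
In this section, $I$ denotes the ideal generated by the pairings of Krylov vectors together with the coordinates of
\begin{equation}\label{eq:pfaff}
v_1\wedge\dots\wedge v_b\wedge A^{k_1}\wedge\dots\wedge A^{k_c},\qquad b+c=n+1,
\end{equation}
where the $v_i$ are Krylov vectors and the $k_i$ are odd.
By Cayley--Hamilton, exponents below $\dim L$ suffice.
The stabilizer in $\ext^2L$ of a maximal isotropic subspace $U$ is $U\wedge L$, and $\ext^{n+1}U=0$.
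So \eqref{eq:pfaff} vanishes on $X_n$.

In type D, write $\ext^nL=\ext^+\oplus\ext^-$, where $\ext^nU\subseteq\ext^\pm$ for $U$ in the family $\pm$.
Let $J^\pm$ be the ideal generated by the coordinates of the $\ext^\pm$-components of all $v_1\wedge\dots\wedge v_n$.

\begin{theorem}\label{t:o-ideal}
In types B and D, the ideal of $X_m$ is $I+J_{m+1}$ and the ideal of $X_n$ is $I$.
In type D, the ideal of $X_n^\pm$ is $I+J^\mp$.
\end{theorem}

\begin{proof}
We follow \S\ref{s:eq}, treating $Z_n^+$ and $Z_n^-$ separately in \S\ref{ss:norm}.
There are three changes.

First, in type D with $m<n$, the ring $\Lambda_m$ needs the additional generator $h=x_{m+1}\cdots x_n$.
In Lemma~\ref{l:hat}, take for $\hat h(A)$ a suitable constant multiple of $\omega\mapsto *(\omega\wedge A^{\wedge(n-m)})$, where $*$ is the Hodge star.
The proof of Proposition~\ref{p:norm} is then unchanged.

Second, consider the case $e=|\mu|<d$ in the proof of Theorem~\ref{t:ideal}.
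The first fundamental theorem for $\SO(L)$ \cite{Weyl} allows each product to contain one determinant as well.
Viewing $A$ as an element of $L\otimes L$ and following the contractions, we see that this factor has the form
\[
u'_1\wedge\dots\wedge u'_a\wedge v_1\wedge\dots\wedge v_b\wedge A^{k_1}\wedge\dots\wedge A^{k_c},\qquad a+b+2c=\dim L .
\]
Here each $u_i'$ is a power of $A$ applied to one of the auxiliary vectors, the $v_i$ are Krylov vectors, and the $k_i$ are odd.
If no other factor pairs two columns of $B$, then $d-b\le e-a$.
So $b>a$ and $b+c\ge n+1$, and the determinant is a combination of coordinates of \eqref{eq:pfaff}.
Thus the copy of $V_\mu$ lies in $I$.
For $m=n$ we use the saturated set of dominant weights of $E$ with $|\mu|<d$, and conclude that the ideal of $X_n$ is $I$.

Third, in type D the descending induction meets weights with $|\mu|=d$ and $\mu_n\ne0$.
Since $J^\mp$ vanishes on $X_n^\pm$, we have
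\begin{equation}\label{eq:split}
J_nO_n=\fc_n^+\oplus\fc_n^-\subseteq O_n^+\oplus O_n^-,\qquad \fc_n^\pm=J^\pm O_n .
\end{equation}
By symmetry assume $\mu_n>0$.
A copy of $V_\mu$ in $S^{(d)}$ maps into $\fc_n^+\subseteq O_n^+$ by Proposition~\ref{p:norm}(3).
It maps to zero in $O_n^-$ by Lemma~\ref{l:weights} with $\gamma=(1^{n-1},-1)$.
So it lies in $I+J_n$, as the induction requires.

Finally, by \eqref{eq:meet} the ideal of $X_n^\pm$ in $O_n$ is contained in $J_nO_n$.
By \eqref{eq:split} it equals $J^\mp O_n$.
\end{proof}

The equations \eqref{eq:pfaff} cannot be omitted in general.
In type B, $Bw\wedge A^{\wedge n}$ is linear in $B$, whereas for $m\ge1$ the pairings and minors have degree at least two in $B$.

\subsection{Exact sequences}

\begin{theorem}\label{t:o-les}
\leavevmode
\begin{enumerate}
\item In type B, Theorem~\ref{t:les} holds as stated, and $h_{n,k}=q^{(n-k)^2}$.
\item In type D, it holds with $p_{i,j}$ replaced by the Poincar\'e polynomial of $\OGr(i,2j)$. For $m=n$ we have $h_{n,k}=q^{(n-k)(n-k-1)}$, and the sequence is
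\[
0\to O_n\to\tO_n\to\tO_{n-1}\to\tO_{n-2}(-2)\to\dots\to\tO_0(-n(n-1))\to0 .
\]
\item In type D, put $g_j=q^{\binom j2}\prod_{s=1}^{j-1}(1+q^s)-q^{j(j-1)}$, so that $g_2=q$ and $g_3=q^3+q^4+q^5$. There is an exact sequence
\[
0\to O_n^+\to\tO_n^+\to g_2\cdot\tO_{n-2}\to g_3\cdot\tO_{n-3}\to\dots\to g_n\cdot\tO_0\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{t:o-ideal} and \eqref{eq:meet} give $\gr_jO_k=\fc_j$ as before, and also $\gr_jO_n^\pm=\fc_j$ for $j<n$.
So Lemma~\ref{l:gr} holds with the same proof.
For $\tO_n^\pm$ we count only the isotropic sets of size $n$ in the corresponding orbit.
In type B the Weyl group is that of type C, which proves (1).

For (2), use the same set $K$ and the Weyl group of type D, for which $\Gamma_k'$ has $(n-k)(n-k-1)$ positive roots.
Every term indexed by sets of size $n$ becomes a sum over the two orbits.
The proof of Theorem~\ref{t:les} applies to $\gr_j$ for $j<n$.
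When $m=n$, the piece $\gr_n$ is the isomorphism \eqref{eq:split}.

For (3), replace $K$ by the convex hull of the even vertices of $Q$, that is, those with an even number of negative coordinates.
This polytope is obtained from $Q$ by cutting off each odd vertex along the hyperplane through its neighbors \cite{Jer}.
Each set $K\cap Q_{[k]}$ is nonempty and convex.
If $Q_\sigma$ has dimension $j\ge1$, then $Q_\sigma^\circ\setminus K$ is a disjoint union of $2^{j-1}$ open $j$-simplices, one at each odd vertex.
So the compactly supported cohomology of $K\cap Q_\sigma^\circ$ is concentrated in degree $j-1$, where it is the kernel $D_\sigma$ of the surjection
\[
\mathrm H_c^j(Q_\sigma^\circ\setminus K)\to \mathrm H^j_c(Q_\sigma^\circ).
\]
As a representation of the Weyl group of type $D_j$, the source is induced from the sign character of the stabilizer $\fS_j$ of an odd vertex.
The target is the determinant character.
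The corresponding graded rank is therefore $g_j$, and $g_1=0$.

Let $D^0$ be the space of functions on the even vertices.
For $i\ge1$, let $D^i$ be the sum of the $D_\sigma$ with $\dim Q_\sigma=i+1$.
Filtering $K$ by its intersections $K^i$ with the $(i+1)$-skeleta of $Q$ gives parts (1) and (2) of Lemma~\ref{l:cube}, and $\fS_k$ still acts trivially on $D_{[k]}$.
These are the only properties of $D^\bullet$ used to construct the maps and prove exactness in Theorem~\ref{t:les}.
That proof gives (3).
\end{proof}

\begin{corollary}\label{c:false}
In type D there is no exact sequence of graded $S$-modules of the form proposed in \cite[\S7.2]{GKP},
\[
0\to O_n\to\tO_n\to\tO_{n-2}(-1)\to\dots\to\tO_{n-j}(1-j(j-1))\to\dots\to\tO_0(1-n(n-1))\to0 .
\]
For $n\ge3$, there is also none with $O_n$ and $\tO_n$ replaced by $O_n^+$ and $\tO_n^+$.
\end{corollary}

\begin{proof}
By \eqref{eq:meet}, the support of $\tO_n/O_n$ contains $X_{n-1}$, whose dimension exceeds that of $X_{n-2}$.
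This proves the first statement.
For the second, comparison with Theorem~\ref{t:o-les}(3) would give the identity of Hilbert series
\[
\sum_{j=3}^n(-1)^j\bigl(g_j-q^{j(j-1)-1}\bigr)\operatorname{Hilb}(\tO_{n-j})=0 .
\]
This is impossible: $g_3-q^5=q^3+q^4$ does not vanish at $q=1$, so the term $j=3$ has a pole there of higher order than all the others.
\end{proof}

\begin{thebibliography}{Weyl}

\bibitem[Ach]{Ach} P.~N. Achar, \emph{Perverse coherent sheaves on the nilpotent cone in good characteristic}, arXiv:1109.2813.

\bibitem[BS]{BS} P. Belmans and M. Smirnov, \emph{Hochschild cohomology of generalised Grassmannians}, arXiv:1911.09414.

\bibitem[Bez]{Bez} R. Bezrukavnikov, \emph{Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone}, Represent. Theory \textbf{7} (2003), 1--18.

\bibitem[Br1]{Br1} B. Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. \textbf{113} (1993), 1--20.

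\bibitem[Br2]{Br2} A. Broer, \emph{A vanishing theorem for Dolbeault cohomology of homogeneous vector bundles}, J. Reine Angew. Math. \textbf{493} (1997), 153--169.

\bibitem[Fon]{Fon} A. Fonarev, \emph{Hochschild cohomology of isotropic Grassmannians}, arXiv:2506.09727.

\bibitem[GKP]{GKP} S.~V. Gondi, S. Kumar and A. Pal, \emph{Syzygies of isotropic Kalman varieties}, arXiv preprint, June 2026.

\bibitem[Hes]{Hes} W.~H. Hesselink, \emph{Cohomology and the resolution of the nilpotent variety}, Math. Ann. \textbf{223} (1976), 249--252.

\bibitem[Hua]{Hua} H. Huang, \emph{Equations of Kalman varieties}, arXiv:1707.08699.

\bibitem[Jer]{Jer} R.~G. Jeroslow, \emph{On defining sets of vertices of the hypercube by linear inequalities}, Discrete Math. \textbf{11} (1975), 119--124.

\bibitem[Kho]{Kho} A. Khoroshkin, \emph{Highest weight categories and Macdonald polynomials}, arXiv:1312.7053.

\bibitem[OS]{OS} G. Ottaviani and B. Sturmfels, \emph{Matrices with eigenvectors in a given subspace}, arXiv:1012.1016.

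\bibitem[Pro]{Pro} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem[Sam]{Sam} S.~V Sam, \emph{Equations and syzygies of some Kalman varieties}, arXiv:1105.5756.

\bibitem[Sta]{Sta} R.~P. Stanley, \emph{Invariants of finite groups and their applications to combinatorics}, Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979), 475--511.

\bibitem[Weyl]{Weyl} H. Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

\bibitem[Wey]{Wey} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
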